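\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{flz}{The critical window theorem}
\newcommand{\RT}{\mathrm{RT}}

\title{A short proof of the critical window theorem\\ for the Ramsey--Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Loh and Zhao proved that a $K_4$-free graph with $n$ vertices and independence number $\alpha$ has at most $n^2/8+O(\alpha n)$ edges, and described the critical window around $n^2/8$. We give a short proof of all parts of their theorem. The main step is a half-page argument, based on the union of two neighbourhoods, which splits the vertex set into two triangle-free sets. It uses no regularity, no stability theorem and no iteration. It also gives the sharp bound $n^2/8+\alpha(n-\alpha)/2$ of L\"uders and Reiher for all $\alpha\le 10^{-6}n$.
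\end{abstract}

\section{Introduction}

Let $\RT(n,m)$ be the maximum number of edges in a $K_4$-free graph with $n$ vertices and independence number less than $m$. Szemer\'edi \cite{Sz} proved that $\RT(n,m)\le(1/8+o(1))n^2$ when $m=o(n)$, and Bollob\'as and Erd\H{o}s \cite{BE} showed that $1/8$ is best possible. Fox, Loh and Zhao \cite[Theorems 1.5 and 1.11]{FLZ} made both results quantitative. Logarithms are natural, and we write
\[
\xi=\frac{(\log\log n)^{3/2}}{(\log n)^{1/2}}.
\]

\begin{flz}[Fox, Loh and Zhao]
For all $n$ and $m$ we have $\RT(n,m)\le n^2/8+10^{10}mn$. Moreover, there are absolute constants $c,c',\gamma_0>0$ such that the following hold.
\begin{enumerate}
\item If $m=ne^{-\omega(\sqrt{\log n})}$, then $\RT(n,m)=o(n^2)$ \textup{(}this is due to Sudakov \cite{Su}\textup{)}. If $m=ne^{-o(\sqrt{\log n/\log\log n})}$, then $\RT(n,m)\ge(1/8-o(1))n^2$.
\item $\RT(n,\,cn\log\log n/\log n)\le n^2/8\le \RT(n,\,c'\xi n)$.
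\item If $\xi n=o(m)$ and $m\le\gamma_0n$, then
\[
n^2/8+(1/3-o(1))mn\le\RT(n,m)\le n^2/8+3mn/2,
\]
and $1/3$ can be replaced by $1/2$ when $m=o(n)$.
\end{enumerate}
\end{flz}

\paragraph{Previous proofs.}
The difficult parts are the upper bounds near $n^2/8$. In \cite{FLZ}, the constant $10^{10}$ comes from a regularity-free argument of a dozen lemmas. The upper bounds in parts 2 and 3 use the regularity lemma, the Erd\H{o}s--Simonovits stability theorem and an analysis of a maximum cut.

L\"uders and Reiher \cite{LR}, also using the regularity lemma, proved the sharp bound $n^2/8+\alpha(n-\alpha)/2$ when the independence number $\alpha$ is a sufficiently small fraction of $n$. They also treated larger cliques. The simplest earlier proof that we know is due to Csaba \cite{Cs}. He obtained the sharp bound, with an extra term $n/8$, for $\alpha\le500^{-5000}n$. He replaces the regularity lemma by two applications of an iterative procedure that extracts a one-sided regular pair. Several cleaning steps then give a partition into two triangle-free sets.

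\paragraph{What is new.}
Our main contribution is a direct proof that such a partition exists (Lemma~\ref{partition}). The proof only needs $\alpha\le n/1000$. It leads to the following bounds.

\begin{theorem}\label{upper}
Let $G$ be a $K_4$-free graph with $n\ge1$ vertices and independence number $\alpha$.
\begin{itemize}
\item[(a)] $e(G)\le n^2/8+375\alpha n$.
\item[(b)] If $\alpha\le10^{-6}n$, then $e(G)\le n^2/8+\alpha n$.
\item[(c)] If $n\ge3$ and $e(G)\ge n^2/8$, then $\alpha>10^{-6}\,n\log\log n/\log n$.
\item[(d)] If $\alpha\le ne^{-\omega(\sqrt{\log n})}$, then $e(G)=o(n^2)$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are proved from first principles in Sections~\ref{sec:partition} and~\ref{sec:linear}, which replace Sections 2--6 of \cite{FLZ}. Parts (c) and (d) are proved in Section~\ref{sec:below}. Part (d) is Sudakov's result, and we include his argument only for completeness.

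For the lower bounds we use the Bollob\'as--Erd\H{o}s construction, with the extra high-degree vertices introduced in \cite{FLZ}. The idea is theirs, but we shorten the analysis by working in a ball cut up by a grid. This avoids equal-measure partitions of the sphere, spherical isoperimetry and a separate densification step.

\begin{theorem}\label{lower}
\begin{itemize}
\item[(a)] If $m=ne^{-o(\sqrt{\log n/\log\log n})}$, then $\RT(n,m)\ge(1/8-o(1))n^2$.
\item[(b)] If $n$ is large and $\xi n\le m\le n/2$, then $\RT(n,m)\ge n^2/8+m(n-m)/2-9\xi n^2$.
\end{itemize}
\end{theorem}

These two theorems imply the whole critical window theorem. Theorem~\ref{upper} gives all the upper bounds, with $c=\gamma_0=10^{-6}$. Theorem~\ref{lower}(a) is the lower bound in part 1. Theorem~\ref{lower}(b) gives the lower bounds in part 3, in fact for $m$ up to $n/3$. Taking $m=20\xi n$ gives the lower bound in part 2 for large $n$. For the remaining $n\ge3$, enlarge $c'$ and use a balanced complete bipartite graph.

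In Section~\ref{sec:sharp}, which is not needed for the critical window theorem, we deduce the sharp bound for all $\alpha\le10^{-6}n$. The only result we use without proof is the classical Euclidean isodiametric inequality, and it is needed only for Theorem~\ref{lower}.

\section{Two triangle-free sets}\label{sec:partition}

Let $G=(V,E)$ be a $K_4$-free graph with independence number at most $\alpha$. For $v\in V$ and $U\subseteq V$, write $d_U(v)=|N(v)\cap U|$. A vertex set is \emph{triangle-free} if it induces no triangle. We start with some standard observations, as used in \cite{FLZ,Cs}.

The common neighbourhood of two adjacent vertices is independent, so it has at most $\alpha$ vertices. By inclusion--exclusion, for every $U\subseteq V$,
\begin{align}
d_U(x)+d_U(y)&\le|U|+\alpha &&\text{for every edge }xy,\label{edge}\\
d_U(x)+d_U(y)+d_U(z)&\le|U|+3\alpha &&\text{for every triangle }xyz.\label{tri}
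\end{align}
We will use three facts.
\begin{itemize}
\item[(F1)] By \eqref{edge}, the vertices $v$ with $d_U(v)>(|U|+\alpha)/2$ form an independent set. So there are at most $\alpha$ of them.
\item[(F2)] By \eqref{tri}, the set $B(U)=\{v\in V: d_U(v)>|U|/3+\alpha\}$ is triangle-free.
\item[(F3)] If $S$ is triangle-free and $v\in S$, then $N(v)\cap S$ is independent, so $d_S(v)\le\alpha$.
\end{itemize}

\begin{lemma}\label{partition}
Let $G$ be a $K_4$-free graph with $n$ vertices, independence number at most $\alpha\le n/1000$ and minimum degree $\delta\ge0.249n$. Then $V$ can be partitioned into two triangle-free sets.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{key}
\text{if $|U|\ge0.4n$ and $xx'z$ is a triangle with $d_U(x),d_U(x')\le2\alpha$, then $z\in B(U)$.}
\end{equation}
Indeed, \eqref{tri} applied to $V\setminus U$ gives $2(\delta-2\alpha)+(\delta-d_U(z))\le n-|U|+3\alpha$. Hence $d_U(z)\ge|U|-0.26n>|U|/3+\alpha$.

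Suppose that some triangle-free set has at least $0.4n$ vertices, and extend it to a maximal triangle-free set $S$. Every $z\notin S$ forms a triangle with two vertices of $S$, so $z\in B(S)$ by (F3) and \eqref{key}. By (F2), $V\setminus S$ is triangle-free, and we are done.

Suppose instead that every triangle-free set has fewer than $0.4n$ vertices. Then
\begin{equation}\label{escape}
\text{for all $X,U\subseteq V$, some vertex outside $B(U)$ has at least $(|X|-\alpha)/13$ neighbours in $X$.}
\end{equation}
Indeed, $R=V\setminus B(U)$ has more than $0.6n$ vertices by (F2). By (F1) applied to the set $B(U)$, all but at most $\alpha$ vertices $x\in X$ satisfy
\[
d_R(x)\ge\delta-\frac{n-|R|+\alpha}{2}\ge\frac{|R|}{2}-0.2515n\ge\frac{|R|}{13}.
\]
Since $\sum_{r\in R}d_X(r)=\sum_{x\in X}d_R(x)$, averaging over $R$ gives \eqref{escape}.

Now fix any vertex $v$. By \eqref{escape}, with both sets equal to $N(v)$, there is a vertex $y\notin B(N(v))$ such that $X=N(v)\cap N(y)$ satisfies
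\[
19\alpha\le\frac{\delta-\alpha}{13}\le|X|\le\frac{|N(v)|}{3}+\alpha.
\]
So $U=N(v)\cup N(y)$ has at least $\frac53\delta-\alpha>0.4n$ vertices. Every $x\in X$ is adjacent to both $v$ and $y$, and so $d_U(x)\le2\alpha$. By \eqref{escape} again, some $z\notin B(U)$ has at least $18\alpha/13>\alpha$ neighbours in $X$. Two of these neighbours are adjacent, which contradicts \eqref{key}.
\end{proof}

\section{The linear upper bounds}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{upper}(a) and (b)]
We may assume that $e(G)\ge n^2/8$. Choose an induced subgraph $H$ of $G$ that maximizes
\[
\phi(H)=e(H)-h^2/8+\alpha h/2,\qquad\text{where }h=|V(H)|.
\]
Comparing $H$ with $G$ gives
\begin{equation}\label{compare}
0\le e(G)-n^2/8\le\phi(H)-\alpha n/2.
\end{equation}
In particular $h>0$. Deleting a vertex does not increase $\phi$, so $H$ has minimum degree at least $(2h-1)/8-\alpha/2\ge h/4-\alpha$.

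\emph{Case 1: $h<1000\alpha$.} Then $\phi(H)\le3h^2/8+\alpha h/2\le375.5\,\alpha h$, and \eqref{compare} gives (a). It also gives $n\le751h<10^6\alpha$, so this case does not occur in (b).

\emph{Case 2: $h\ge1000\alpha$.} Lemma~\ref{partition} partitions $V(H)$ into triangle-free sets $S$ and $T$. By (F3), at most $\alpha h/2$ edges lie inside the parts. By (F1), the number of edges between the parts is at most
\[
|S|\,\frac{|T|+\alpha}{2}+\alpha\,\frac{|T|}{2}\le\frac{h^2}{8}+\frac{\alpha h}{2}.
\]
Hence $\phi(H)\le3\alpha h/2$, and \eqref{compare} gives $e(G)\le n^2/8+\alpha n$.
\end{proof}

\section{The upper bounds at and below $n^2/8$}\label{sec:below}

As in the first proof in \cite[Section 7]{FLZ}, we obtain part (c) from a bound on odd cycles. A parity count replaces the induction along walks used there.

\begin{lemma}\label{girth}
Suppose that $e(G)\ge n^2/8$ and $\alpha\le10^{-6}n$, so that Case 2 above holds. Then $h\ge n/3$, both $|S|$ and $|T|$ are within $5\alpha$ of $h/2$, and every odd cycle inside $S$ or $T$ has length at least $h/(22\alpha)$.
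\end{lemma}

\begin{proof}
The first claim follows from $\alpha n/2\le\phi(H)\le3\alpha h/2$. By (F3), every vertex of $H$ has at least $h/4-2\alpha>\alpha$ neighbours in the other part. So each part contains an edge, and \eqref{edge} shows that the other part has at least $h/2-5\alpha$ vertices. This proves the second claim.

Consider a cycle of odd length $\ell$, say in $S$. For each of its edges, at least $2(h/4-2\alpha)-2\alpha$ vertices of $T$ are adjacent to exactly one end. Since $\ell$ is odd, no vertex is adjacent to exactly one end of every edge of the cycle. Thus $\ell(h/2-6\alpha)\le(\ell-1)(h/2+5\alpha)$, which gives $11\alpha\ell\ge h/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(c)]
Let $\gamma=\alpha/n$. We may assume that $\gamma\le10^{-6}$ and, in Lemma~\ref{girth}, that $|S|\ge h/2\ge n/6$. Put $k=\lceil1/(200\gamma)\rceil$ and $r=n^{1/k}\le n^{200\gamma}$. Every odd cycle in $S$ has length at least $1/(66\gamma)>2k$. We use the standard ball-growing argument (compare Shearer \cite{Sh}).

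Pick a vertex of $G[S]$ and let $L_i$ be the set of vertices at distance $i$ from it in $G[S]$, with $L_{-1}=\emptyset$. Since $|L_k|\le r^k$, there is a least $i\in\{0,\dots,k-1\}$ with $|L_{i+1}|\le r|L_i|$. The set $L_i$ is nonempty. It is independent, because an edge inside it would give an odd cycle of length at most $2i+1$. Keep $L_i$, delete $L_{i-1}\cup L_i\cup L_{i+1}$, which has at most $3r|L_i|$ vertices, and repeat in the remaining graph.

The sets we keep form an independent set of size at least $|S|/(3r)$. Hence $18\gamma n^{200\gamma}\ge1$. If $\gamma\le\log\log n/(400\log n)$, the left side would be at most $\log\log n/\sqrt{\log n}<1$. So $\gamma>\log\log n/(400\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(d), following Sudakov]
Write $e(G)=\rho n^2/2$ and $\gamma=\alpha/n$, and let $t=\lceil\sqrt{\log n}\rceil+1$. For large $n$ we have $n\gamma^{t-1}\le1$. Let $X$ be the common neighbourhood of $t$ independent uniformly random vertices. By convexity, $\mathbb E|X|\ge\rho^tn$. Each edge lies inside $X$ with probability at most $\gamma^t$, so $\mathbb E\,e(X)\le n^2\gamma^t\le\alpha$. Deleting one end of each edge shows that $|X|-e(X)\le\alpha$ always. Therefore $\rho\le(2\gamma)^{1/t}=o(1)$.
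\end{proof}

\section{The lower bounds}

The isodiametric inequality \cite[Section 2.2]{EG} says that a measurable subset of $\mathbb R^D$ of diameter at most $2r$ has volume at most that of a ball of radius $r$.

\begin{lemma}\label{construction}
Let $n$ be large and $D=\lfloor\log n/(4\log\log n)\rfloor$. If $1/D\le\mu\le1/16$ and $0\le a\le n/2$, then there is a $K_4$-free graph $G$ on $n$ vertices with
\[
\alpha(G)\le a+\sqrt n+1+ne^{-\mu D/2}
\quad\text{and}\quad
e(G)\ge\frac{n^2}{8}+\frac{a(n-a)}{2}-2\mu\sqrt D\,n^2.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the uniform probability measure on the unit ball of $\mathbb R^D$. A grid of side $\mu/(2\sqrt D)$ partitions the ball into at most $D^{2D}\le\sqrt n$ cells, each of diameter at most $\mu/2$.

Take two \emph{sides}, with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices, and put $s=n/2-a$. On each side, assign $\lfloor\lambda(C)s\rfloor$ vertices to each cell $C$. Call the remaining vertices \emph{free}. Each side has at most $a+\sqrt n+1$ free vertices. Join each free vertex to the whole opposite side. Join two assigned vertices, with cells $C$ and $C'$, if there are $p\in C$ and $q\in C'$ with
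\[
|p-q|>2-\mu\quad\text{(same side)},\qquad\qquad\langle p,q\rangle>3\mu\quad\text{(opposite sides)}.
\]

\emph{There is no $K_4$.} Represent each assigned vertex by a point of its cell. If $x,y$ are adjacent and on opposite sides, then $\langle x,y\rangle>2\mu$. If $x,x'$ are adjacent and on the same side, then $|x-x'|>2-2\mu$, and so $|x+x'|<\sqrt{8\mu}$ by the parallelogram law. A triangle $xx'x''$ within one side would give
\[
2-2\mu<|x-x'|\le|x+x''|+|x'+x''|<2\sqrt{8\mu},
\]
which is false for $\mu\le1/16$. So a $K_4$ would have two vertices $x,x'$ on one side and two vertices $y,y'$ on the other, none of them free. This is impossible, since it gives
\[
8\mu<\langle x+x',y+y'\rangle\le|x+x'|\,|y+y'|<8\mu.
\]

\emph{Independent sets.} Take an independent set of assigned vertices on one side. The union of their cells has diameter at most $2-\mu$, and hence measure at most $(1-\mu/2)^D$. So the set has at most $(n/2)e^{-\mu D/2}$ vertices. An independent set cannot contain free vertices from both sides, and the bound on $\alpha(G)$ follows.

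\emph{Edges.} Let $p,q$ be independent points with law $\lambda$. Given $q\ne0$, the variable $\langle p,q\rangle/|q|$ has density proportional to $(1-t^2)^{(D-1)/2}$ on $[-1,1]$. This function is at most $1$, and by Bernoulli's inequality it is at least $1/2$ for $|t|\le1/\sqrt D$. So the density is at most $\sqrt D$. By symmetry, and since $\mathbb E\,|q|^{-1}=D/(D-1)\le2$,
\[
\mathbb P\bigl(\langle p,q\rangle\le3\mu\bigr)\le1/2+6\mu\sqrt D.
\]
The number of non-adjacent pairs on opposite sides is at most $s^2$ times this probability. Thus $e(G)\ge\lfloor n^2/4\rfloor-s^2(1/2+6\mu\sqrt D)$, which implies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For (a), fix $\varepsilon>0$ and take $a=0$ and $\mu=\varepsilon/\sqrt D$. Since $m=ne^{-o(\sqrt D)}$, for large $n$ we have $\alpha(G)<m$ and $e(G)\ge(1/8-2\varepsilon)n^2$.

For (b), take $\mu=2\log D/D$ and $a=m-2n/D$. Here $a\ge0$, because $1/D=o(\xi)$. Then $\alpha(G)\le m-n/D+\sqrt n+1<m$. The edge bound follows from $a(n-a)/2\ge m(n-m)/2-n^2/D$ and $2\mu\sqrt D=(8+o(1))\xi$.
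\end{proof}

\section{The sharp constant}\label{sec:sharp}

A more careful count in Case 2 gives the L\"uders--Reiher bound in an explicit range. By Theorem~\ref{lower}(b), it is sharp up to $O(\xi n^2)$ when $\alpha\ge\xi n$. The count is a shortened form of the final steps in \cite{LR,Cs}.

\begin{lemma}[{\cite[Lemma 7.1]{LR}}]\label{sparse}
If a graph $F$ has independence number $\beta$ and no cycle of length $3$, $5$ or $7$, then $e(F)\le\beta^2$.
\end{lemma}

\begin{proof}
For as long as possible, choose $z_j$ of largest degree among the vertices at distance at least $4$ from all of $z_1,\dots,z_{j-1}$. The sets $N(z_j)$ are disjoint and their union is independent, so $\sum_jd(z_j)\le\beta$. The ball of radius $3$ around $z_j$ induces a bipartite graph, so it has at most $2\beta$ vertices. Every vertex lies in one of these balls, and if the first such ball is centred at $z_j$, then its degree is at most $d(z_j)$. Hence $2e(F)\le\sum_j2\beta\,d(z_j)\le2\beta^2$.
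\end{proof}

\begin{theorem}
If $G$ is a $K_4$-free graph with $n$ vertices and independence number $\alpha\le10^{-6}n$, then $e(G)\le n^2/8+\alpha(n-\alpha)/2$.
\end{theorem}

\begin{proof}
We may assume that $e(G)\ge n^2/8$. Take $H,S,T$ as in Lemma~\ref{girth}. Let $I$ be the set of isolated vertices of $H[S]$, let $F=H[S\setminus I]$, and let $\beta$ be the independence number of $F$. Then $|I|+\beta\le\alpha$. Since $h/(22\alpha)>7$, Lemma~\ref{sparse} gives $2e(F)\le2\alpha\beta$.

Every vertex $v$ of $F$ has a neighbour in $S$, so \eqref{edge} and $|T|\le h/2+5\alpha$ give
\[
d_T(v)\le|T|+\alpha-(h/4-2\alpha)\le(|T|+\alpha)/2+5\alpha.
\]
By (F1), at most $\beta$ vertices of $F$ have $d_T(v)>(|T|+\alpha)/2$. Using $7\alpha\le(|T|-\alpha)/2$ and $|I|+\beta\le\alpha$, we obtain
\[
\sum_{v\in S}d_H(v)\le|S|\,\frac{|T|+\alpha}{2}+|I|\,\frac{|T|-\alpha}{2}+7\alpha\beta\le\frac{|S||T|+\alpha(h-\alpha)}{2}.
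\]
The same bound holds for $T$, so $e(H)\le h^2/8+\alpha(h-\alpha)/2$. Since $h\le n$, the result follows from \eqref{compare}.
\end{proof}

\end{document}
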